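\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ka}{\kappa}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\par\nobreak}
\allowdisplaybreaks[2]
\title{The Momentum Criterion for Blow-Up and Global Existence\\
in the $b$-Family with Bounded $C^1$ Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule

\begin{abstract}
The $b$-family of shallow-water equations contains the Camassa--Holm equation
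($b=2$) and the Degasperis--Procesi equation ($b=3$). For these two integrable
members and data in $H^s(\R)$, $s>5/2$, the signs of the initial momentum
$m_0=u_0-u_0''$ are known to decide whether the solution is global
\cite{McKean2004,LYYDP,LYYCH}. We prove that, for every $1<b\le3$ and every
bounded $C^1$ datum with bounded derivative,
\[
T^*<\infty\quad\Longleftrightarrow\quad
\exists\,x_1<x_2<x_3:\quad \int_{x_1}^{x_2}m_0>0>\int_{x_2}^{x_3}m_0 .
\]
No decay is assumed, and $m_0$ is only a distribution. For the
Degasperis--Procesi equation this solves the problem, raised by Luo, Ye, and Yin,
of classifying data in $H^s(\R)$, $s>3/2$. It also settles the periodic problem
and the problem with linear dispersion. For $b>3$ we obtain the same equivalence
when $m_0$ has locally finitely many sign changes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The equation and previous results}

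This paper concerns the $b$-family \cite{DHH,HolmStaley}
\begin{equation}\label{eq:local}
\begin{cases}
u_t-u_{txx}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},&t>0,\ x\in\R,\\
u(0,x)=u_0(x),&x\in\R.
\end{cases}
\end{equation}
In terms of the momentum $m=u-u_{xx}$ it reads $m_t+um_x+bu_xm=0$. We work with
the nonlocal form
\begin{equation}\label{eq:b}
u_t+uu_x=-\Pi_x,\qquad
\Pi=p*\Bigl(\frac b2u^2+\frac{3-b}2u_x^2\Bigr),\qquad p(x)=\frac12e^{-|x|}.
\end{equation}
Let $BC^1$ be the space of $C^1$ functions on $\R$ with
$\|f\|_{BC^1}=\max\{\|f\|_\infty,\|f'\|_\infty\}<\infty$. A \emph{strong
solution} on $[0,T)$ is a function $u\in C^1([0,T)\times\R)$ that satisfies
\eqref{eq:b} and is bounded in $BC^1$ on compact time intervals. Each
$u_0\in BC^1$ generates a unique maximal strong solution, whose lifespan we
denote by $T^*$. For $u_0\in H^s(\R)$, $s>3/2$, this is the usual $H^s$ lifespan;
see Section~\ref{sec:local}.

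We begin with the Camassa--Holm (CH) equation, $b=2$. McKean
\cite{McKean1998,McKean2004} discovered that a smooth solution breaks down
exactly when some positive momentum lies to the left of some negative momentum.
He treated periodic data and data with integrable momentum; another proof is
given in \cite{JNZ}. Luo, Ye, and Yin \cite{LYYCH} removed the integrability
assumption in $H^s(\R)$, $s>5/2$. In the same class, Liu, Luo, and Yin
\cite{LLY} included linear dispersion. In the larger range $s>3/2$, Brandolese
\cite{Brandolese2014} showed that $u_0'(x_0)<-|u_0(x_0)|$ is sufficient for
blow-up, and a weaker sufficient condition appears in \cite{LYYCH}.

For the Degasperis--Procesi (DP) equation, $b=3$, Liu and Yin \cite{LiuYin2006}
proved global existence for decaying data with the sign arrangements allowed by
McKean's criterion. They also proved blow-up when $m_0$ has exactly one sign
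change, from positive to negative. The result closest to ours is the theorem of
Luo, Ye, and Yin \cite[Theorem~1.1]{LYYDP}: for $b=3$ and $u_0\in H^s(\R)$,
$s>5/2$,
\begin{equation}\label{eq:LYY}
T^*<\infty\quad\Longleftrightarrow\quad\exists\,x<y:\quad m_0(x)>0>m_0(y).
\end{equation}
They ask for a classification by the initial data in the range $s>3/2$
\cite[Remark~1.5]{LYYDP}. On the circle, Brandolese \cite{BrandoleseDP} proved
that a nonzero global DP solution has no zeros.

For the other members of the family, the results we know of are sufficient
conditions. Escher and Yin \cite{EscherYin} developed the Sobolev theory and
obtained classes of global and of blowing-up solutions. Cortez \cite{Cortez}
proved a periodic blow-up criterion $u_0'(x_0)<-\beta_b|u_0(x_0)|$ for a range of
$b$. Momentum characterizations have also been found for other integrable
models: the Novikov equation \cite{LLYNovikov} and the $\mu$CH and $\mu$DP
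equations \cite{Preston}. Preston points out that the lack of an energy bound
prevents his proof from reaching the nonintegrable parameters.

\subsection{Main results}

The classifications above concern integrable equations and continuous momenta.
It is therefore reasonable to ask:

\textbf{Do the signs of the momentum decide the lifespan even without
integrability of the equation, decay of the data, or continuity of the momentum?}

For $u\in C^1$ and an absolutely continuous weight $\varphi$, we set
\begin{equation}\label{eq:pairing}
\int_x^y\varphi\,m:=\int_x^y(\varphi u+\varphi'u_x)\dd r-\bigl[\varphi u_x\bigr]_x^y .
\end{equation}
Thus $m$ has a continuous primitive, and $m\ge0$ on an interval in the sense of
distributions exactly when this primitive is nondecreasing there.

\begin{theorem}[Momentum characterization of blow-up]\label{thm:main}
Let $1<b\le3$ and $u_0\in BC^1$. Then
\begin{equation}\label{eq:iff}
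T^*<\infty\quad\Longleftrightarrow\quad
\exists\,x_1<x_2<x_3:\quad\int_{x_1}^{x_2}m_0>0>\int_{x_2}^{x_3}m_0 .
\end{equation}
In other words, $T^*=\infty$ if and only if, for some $x_*\in[-\infty,\infty]$,
\begin{equation}\label{eq:sign}
m_0\le0\ \text{ on }(-\infty,x_*),\qquad m_0\ge0\ \text{ on }(x_*,\infty)
\end{equation}
in the sense of distributions.
\end{theorem}

The next theorem needs no upper bound on $b$.

\begin{theorem}[Global existence and a local criterion for all $b>1$]\label{thm:all}
Let $b>1$ and $u_0\in BC^1$.
\begin{enumerate}
\item[(i)] If \eqref{eq:sign} holds, then $T^*=\infty$.
\item[(ii)] Let $a_0<a_1<a_2$. If $m_0\ge0$ on $(a_0,a_1)$, $m_0\le0$ on
$(a_1,a_2)$, and $m_0$ vanishes identically on neither interval, then $T^*<\infty$.
\end{enumerate}
Consequently, \eqref{eq:iff} holds whenever every bounded interval splits into
finitely many intervals on each of which $m_0\ge0$ or $m_0\le0$. This includes
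all real-analytic data in $BC^1$.
\end{theorem}

\begin{corollary}[Sobolev, periodic, and dispersive problems]\label{cor}
Let $1<b\le3$.
\begin{enumerate}
\item[(i)] For $u_0\in H^s(\R)$, $s>3/2$, the $H^s$ solution is global if and only
if \eqref{eq:sign} holds.
\item[(ii)] For periodic $u_0\in C^1$, the solution is global if and only if
$m_0\ge0$ or $m_0\le0$.
\item[(iii)] For $\lambda\ne0$ and $u_0\in H^s(\R)$, $s>3/2$, the strong solution of
$m_t+um_x+bu_xm+\lambda u_x=0$ is global if and only if $\lambda(bm_0+\lambda)\ge0$.
\item[(iv)] If $u_0\in BC^1$ and $u_0'(x_0)<-|u_0(x_0)|$ for some $x_0$, then $T^*<\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}[Relation to the known criteria]
For continuous $m_0$, the conditions in \eqref{eq:iff} and \eqref{eq:LYY} agree,
so Theorem~\ref{thm:main} contains the equivalence \eqref{eq:LYY}. Part~(i) of the
corollary with $b=3$ answers the question in \cite{LYYDP}. Part~(iv) extends the
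pointwise criteria of \cite{Brandolese2014} and \cite[Theorem~1.2]{LYYDP}.
Note also that \eqref{eq:sign} makes $m_0$ a measure. Hence, for $1<b\le3$, every
datum whose derivative is not locally of bounded variation leads to blow-up.
\end{remark}

\begin{remark}[The range of $b$]
The restriction $b>1$ cannot be relaxed to $b\ge1$: for $b=1$, all data in $BC^1$
with bounded momentum give global solutions (Remark~\ref{rem:one}). For $b>3$, we
do not decide whether \eqref{eq:iff} holds for arbitrary data with accumulating
sign changes.
\end{remark}

\subsection{Motivation and strategy}

Throughout the paper,
\[
\ka=b-1,\qquad A=u-u_x,\qquad q_t(t,a)=u(t,q(t,a)),\quad q(0,a)=a .
\]
For CH, McKean \cite{McKean1998} observed that $e^qA(t,q)$ is nondecreasing. For
DP, Luo, Ye, and Yin \cite{LYYDP} use a smoothed version of $A$ with the same
property, and show that in a global solution it must become positive on any
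interval of positive momentum. We keep this outline. Their proof of the last
step relies on uniform bounds derived from a conserved energy, and on the
invariant $\int m^{1/3}$ over an interval where $m>0$. In our setting there is no
such energy, and there may be no such interval.

Our monotone quantity is the one-sided moment
$\alpha(t,x)=\int_{-\infty}^xe^{\ka y}m$. It satisfies
\[
\dt\alpha(t,q)=\frac\ka2e^{\ka q}A(t,q)^2
+\frac{\ka(2-\ka)}2\int_{-\infty}^qe^{\ka y}A^2\dd y ,
\]
and both terms are nonnegative for $1<b\le3$. At $b=2$ this is McKean's
identity. For a global solution it yields a label $x_*$ to the left of which
$\alpha$ stays nonpositive forever, with a mirror statement on the right. It
remains to prove that $m_0\le0$ on $(-\infty,x_*)$.

If this fails, we construct a quantity that is finite for every strong solution
but obeys a superlinear growth law. The constants in this law depend only on
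$b$, so no a priori bound on $u$ is needed. For $2\le b\le3$ the quantity is an
integral of the $1/\ka$-th power of an increment of $\alpha$. For $1<b<2$ we find
a monotone product of two moments of $m$ between any two characteristics, and
we take its supremum over all pairs.

Theorem~\ref{thm:all}(ii) has a separate, local proof. It compares the Jacobian
of the flow at the sign change with the distances to one characteristic on each
side.

\medskip
\noindent The remaining sections are arranged as follows.

\noindent\textbf{Section~\ref{sec:prelim}.} We set up the $BC^1$ theory and derive
the identity for $\alpha$.

\noindent\textbf{Section~\ref{sec:all}.} We prove Theorem~\ref{thm:all}.

\noindent\textbf{Section~\ref{sec:main}.} We prove Theorem~\ref{thm:main} and
Corollary~\ref{cor}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{LYYDP}, for $\rho>0$ we write
\[
K_{\rho,-}f(x)=\int_{-\infty}^xe^{\rho(y-x)}f(y)\dd y,\qquad
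K_{\rho,+}f(x)=\int_x^\infty e^{\rho(x-y)}f(y)\dd y,\qquad K_\pm=K_{1,\pm}.
\]
These operators are bounded from the bounded continuous functions to $BC^1$.
Equation \eqref{eq:b} is invariant under the reflection
\begin{equation}\label{eq:reflection}
\widetilde u(t,x)=-u(t,-x),\qquad \widetilde m(t,x)=-m(t,-x),\qquad
\widetilde q(t,a)=-q(t,-a).
\end{equation}
We shall also use the following identity, which is checked on $\ell=e^{\pm x}$:
\begin{equation}\label{eq:chord}
\ell''=\ell\quad\Longrightarrow\quad
\coth\frac{y-x}2\,\bigl(\ell(y)-\ell(x)\bigr)=\ell'(x)+\ell'(y).
\end{equation}

\subsection{Local theory and characteristic identities}\label{sec:local}

Put $U(t,a)=u(t,q(t,a))$ and $W(t,a)=u_x(t,q(t,a))$. The Lagrangian construction
below is standard; see \cite{Misiolek} for periodic CH.

\begin{lemma}[Local theory]\label{lem:local}
Let $b\in\R$ and $u_0\in BC^1$. There is a unique maximal strong solution, and
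$q(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $\R$. The pair $(q-a,U)$
belongs to $C^1([0,T^*);BC^1\times BC^1)$ and depends continuously on $u_0$ on
compact time intervals. Moreover,
\begin{equation}\label{eq:char}
\partial_tq_a=Wq_a,\qquad U_t=-\Pi_x(t,q),\qquad
W_t=-\frac\ka2W^2+\frac b2U^2-\Pi(t,q).
\end{equation}
If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|_{BC^1}=\infty$.
\end{lemma}

\begin{proof}
Let $\eta=q-a$ and, with $K_\pm$ acting in the label,
\[
I_\pm=e^{\pm\eta}K_\pm\Bigl[e^{\mp\eta}
\Bigl(\frac b2U^2+\frac{3-b}2\frac{U_a^2}{q_a^2}\Bigr)q_a\Bigr].
\]
A change of variables gives $\Pi_x(t,q)=(I_+-I_-)/2$, so \eqref{eq:b} becomes
\begin{equation}\label{eq:ode}
\eta_t=U,\qquad U_t=\tfrac12(I_--I_+),\qquad(\eta,U)|_{t=0}=(0,u_0).
\end{equation}
The right side is bounded and Lipschitz in $BC^1\times BC^1$ on every bounded set
on which $q_a=1+\eta_a$ has a positive lower bound. Picard's theorem gives a
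unique maximal solution with $\inf q_a>0$, depending continuously on $u_0$, and
$u=U\circ q^{-1}$ is a strong solution.

Conversely, let $u$ be a strong solution that is bounded in $BC^1$ on a bounded
time interval. Then $\eta$, $U$, $U_a$, and $q_a^{\pm1}=\exp(\pm\int_0^tW)$ are
bounded there, and \eqref{eq:ode} holds pointwise. Its right side is bounded in
$BC^1\times BC^1$, so $(\eta,U)$ is Lipschitz in time and solves \eqref{eq:ode} in
that space. This proves uniqueness and the continuation statement. The last
identity in \eqref{eq:char} follows from $W=U_a/q_a$ and
$\Pi_{xx}=\Pi-\frac b2u^2-\frac{3-b}2u_x^2$.
\end{proof}

\begin{remark}[Sobolev data]\label{rem:sobolev}
For $u_0\in H^s(\R)$, $s>3/2$, there is a unique maximal solution in
$C([0,T);H^s)\cap C^1([0,T);H^{s-1})$, and it can be continued as long as $u$ and
$u_x$ remain bounded; see \cite{EscherYin}, and \cite{Yin2003} for $b=3$. It is a
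strong solution by Sobolev embedding. Hence $T=T^*$.
\end{remark}

\subsection{Momentum identities}

\begin{lemma}[Transport of the momentum]\label{lem:transport}
Suppose that $m_0$ is a finite measure on a compact interval $I$. Then $m(t)$ is
a finite measure without atoms on $q(t,I)$, and for continuous $\varphi$,
\begin{equation}\label{eq:transport}
\int_{q(t,I)}\varphi\dd m(t)=\int_I\varphi(q(t,a))\,q_a(t,a)^{-\ka}\dd m_0(a).
\end{equation}
In particular, $u_0\in C^2$ implies $u(t)\in C^2$.
\end{lemma}

\begin{proof}
For $a<c$ in $I$ let
$\Delta(t)=\int_{q(t,a)}^{q(t,c)}m=\int_a^cUq_a\dd r-[W]_a^c$, and let
$\overline W=(W(t,a)+W(t,c))/2$. Since
$\partial_t(Uq_a)=\partial_a(U^2/2-\Pi(t,q))$, \eqref{eq:char} gives
\[
\Delta'=\frac\ka2\bigl[W^2-U^2\bigr]_a^c
=-\ka\overline W\Delta+\ka\int_a^c(\overline W-W)Uq_a\dd r .
\]
The last term is $o(c-a)$, uniformly on $I$ and on compact time intervals. Thus
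\[
\Delta(t)=\bigl(q_a(t,a)q_a(t,c)\bigr)^{-\ka/2}\Delta(0)+o(c-a).
\]
Summing over partitions with mesh tending to zero gives
$\Delta(t)=\int_a^cq_a^{-\ka}\dd m_0$, which is \eqref{eq:transport}. There are no
atoms because $u_x$ is continuous.
\end{proof}

\begin{remark}[Regularization]\label{rem:reg}
The set $C^2\cap BC^1$ is dense in $BC^1$, as one sees by mollifying separately
the pieces of a locally finite partition of unity. By Lemma~\ref{lem:local},
convergence of the data in $BC^1$ gives bounded, locally uniform convergence of
$u$ and $u_x$, and uniform convergence of the flows, on compact subintervals of
$[0,T^*)$. The identities \eqref{eq:alpha-t}, \eqref{eq:D-t}, and
\eqref{eq:f-t}--\eqref{eq:Q} below, integrated in time, are stable under this
convergence. We therefore prove them only for $C^2$ data.
\end{remark}

\subsection{One-sided auxiliary quantities}

Let $\ka>0$. Since $m=A+A_x$, we define
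\begin{equation}\label{eq:alpha}
\alpha(t,x)=\int_{-\infty}^xe^{\ka y}m
=e^{\ka x}\bigl(A+(1-\ka)K_{\ka,-}A\bigr)(t,x).
\end{equation}
The function $\Phi=e^{-\ka x}\alpha$ is continuous and bounded in $x$, and
$\alpha_x=e^{\ka x}m$. We can recover $A$ from
\begin{equation}\label{eq:inverse}
A=\Phi+(\ka-1)K_-\Phi ,
\end{equation}
because both sides are bounded and $\partial_x+1$ maps each of them to $m$.

\begin{lemma}[Evolution of the one-sided moment]\label{lem:alpha}
Along every characteristic,
\begin{equation}\label{eq:alpha-t}
\dt\alpha(t,q)=\frac\ka2e^{\ka q}\bigl[A^2+(2-\ka)K_{\ka,-}(A^2)\bigr](t,q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:char},
\begin{equation}\label{eq:xi}
\partial_t\log(e^{-q}q_a)=-A(t,q).
\end{equation}
For $C^2$ data and labels $a<c$, \eqref{eq:transport} gives
$\alpha(t,q(t,c))-\alpha(t,q(t,a))=\int_a^c(e^{-q}q_a)^{-\ka}m_0\dd r$. Hence
\begin{equation}\label{eq:increment}
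\dt\bigl[\alpha(t,q(t,c))-\alpha(t,q(t,a))\bigr]
=\ka\int_{q(t,a)}^{q(t,c)}e^{\ka y}Am\dd y .
\end{equation}
Now $e^{\ka y}Am=\frac12(e^{\ka y}A^2)_y+\frac{2-\ka}2e^{\ka y}A^2$. Integrate
\eqref{eq:increment} in time and let $a\to-\infty$.
\end{proof}

\section{Global existence and the local criterion}\label{sec:all}

In this section $b>1$ is arbitrary.

\subsection{Global existence without decay}

For decaying data, results of this kind are classical
\cite{McKean1998,LiuYin2006,EscherYin}. To dispense with decay, we estimate the
mass of $|m|$ in a window whose width is chosen at the end.

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
By \eqref{eq:pairing} and \eqref{eq:sign}, $m_0$ is a measure with
$|m_0|([x,x+1])\le5\|u_0\|_{BC^1}$ for all $x$. By Lemma~\ref{lem:transport},
$m(t)$ satisfies \eqref{eq:sign} with $y_*=q(t,x_*)$ in place of $x_*$, where
$q(t,\pm\infty)=\pm\infty$. Its mass on unit intervals is therefore bounded too,
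and
\begin{equation}\label{eq:Km}
u-u_x=K_-m,\qquad u+u_x=K_+m,\qquad |u|,\,|u_x|\le p*|m|.
\end{equation}
In particular, $\Theta=u_x^2-u^2$ is nonnegative at $y_*$ if $y_*$ is finite.

Fix $x_0\in\R$ and $R\ge2$, and let $\chi(x)=1/\cosh((x-x_0)/R)$. Then
$|\chi'|\le\chi/R$, $p*\chi\le2\chi$, and $\chi\ge p(\cdot-x_0)$. Put
$Y(t)=\int\chi\dd|m(t)|$ and $\mathcal N(t)=\|u(t)\|_{BC^1}$. By \eqref{eq:transport},
\[
Y'=\int\chi'u\dd|m|-\ka\int\chi u_x\dd|m| .
\]
Since $u_x$ is continuous and locally of bounded variation,
$u_x\dd m=-\frac12\dd\Theta$. We integrate by parts on each side of $y_*$,
omitting the boundary term if $y_*$ is infinite, and obtain
\[
-\int\chi u_x\dd|m|\le-(\chi\Theta)(y_*)+\frac1{2R}\int\chi|\Theta|\dd x
\le\frac{\mathcal N}{2R}\int\chi\,(p*|m|)\dd x\le\frac{\mathcal N}RY .
\]
Thus $Y'\le b\mathcal NY/R$, while $Y(0)\le C_0R$ with $C_0$ independent of $x_0$
and $R$. Using \eqref{eq:Km} and taking the supremum over $x_0$, we get
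\[
\mathcal N(t)\le C_0R\exp\Bigl(\frac bR\int_0^t\mathcal N\Bigr)\qquad(R\ge2).
\]
The choice $R=2+\int_0^t\mathcal N$ gives
$\mathcal N(t)\le C_0e^b(2+\int_0^t\mathcal N)$. Gr\"onwall's inequality and
Lemma~\ref{lem:local} yield $T^*=\infty$.
\end{proof}

\begin{remark}\label{rem:one}
For $b=1$ the term containing $\ka$ is absent, and the signs of $m_0$ play no
role. The same proof gives $T^*=\infty$ whenever $\sup_x|m_0|([x,x+1])<\infty$.
\end{remark}

\subsection{The local criterion}

The Riccati inequality in Step~2 below is modelled on the explicitly solvable
case $m=-u_{xx}$; compare \cite{SarriaSaxton,Preston}.

\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Assume that $T^*=\infty$. We reach a contradiction in four steps.

\proofstep{Step 1. A decreasing majorant of the Jacobian.}
Put $x_1=q(t,a_1)$, $J(t)=q_a(t,a_1)$, and $\tau(t)=\int_0^tJ^{-\ka}$. For
$a\in[a_0,a_2]\setminus\{a_1\}$ and $q=q(t,a)$, define
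\[
L=|q-x_1|,\qquad Z(t,a)=J\coth\frac L2,\qquad
X(t,a)=\int\frac{\sinh|y-q|}{\sinh L}\dd|m|(y),
\]
where the integral runs over the interval between $q$ and $x_1$. Let $a<a_1$, so
that $m\ge0$ on $[q,x_1]$ by Lemma~\ref{lem:transport}. With
$\ell(x)=u(x_1)\cosh(x-x_1)+u_x(x_1)\sinh(x-x_1)$, variation of constants gives
\begin{equation}\label{eq:voc}
u(q)=\ell(q)-\int_q^{x_1}\sinh(y-q)\dd m,\qquad
u_x(q)=\ell'(q)+\int_q^{x_1}\cosh(y-q)\dd m .
\end{equation}
Therefore
\[
\dt\coth\frac L2=\frac{u(q)-u(x_1)}{\cosh L-1}
=u(x_1)-\bigl(u_x(x_1)+X\bigr)\coth\frac L2 .
\]
Together with $J'=u_x(x_1)J$ and the reflection \eqref{eq:reflection}, this gives
\begin{equation}\label{eq:Z-t}
Z_t=Ju(x_1)-ZX\quad(a<a_1),\qquad Z_t=-Ju(x_1)-ZX\quad(a>a_1).
\end{equation}
Hence $\Omega(t)=Z(t,a_0)+Z(t,a_2)$ satisfies
\begin{equation}\label{eq:Omega}
\Omega\ge2J,\qquad \Omega'\le-\Omega\min\{X(t,a_0),X(t,a_2)\}\le0 .
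\end{equation}
In particular $J$ is bounded, and $\tau\to\infty$ as $t\to\infty$.

\proofstep{Step 2. A Riccati inequality for a weighted mass.}
For $a\in[a_0,a_1)$ set
\[
\zeta(t,a)=Z(t,a)+Z(0,a_2)-\int_0^tJu(x_1),\qquad \phi=\frac2\zeta .
\]
By \eqref{eq:Z-t},
\begin{equation}\label{eq:zeta}
\zeta\ge Z+Z(t,a_2)>Z,\qquad \zeta_t=-ZX,\qquad \zeta(t,a_0)\le\zeta(0,a_0)=\Omega(0).
\end{equation}
Since $\zeta_a=Jq_a/(2\sinh^2(L/2))$, we have
\[
-\phi_a=\frac{\omega q_a}J,\qquad \omega:=\frac{Z^2-J^2}{\zeta^2}\in(0,1].
\]
These functions extend continuously to $a=a_1$, with $\phi=0$ and $\omega=1$. Put
\begin{equation}\label{eq:mu}
\mu(t,a)=\int_a^{a_1}|\phi_a|^{-\ka}\dd m_0,\qquad\text{and note that}\qquad
q_a^{-\ka}=\tau'\omega^\ka|\phi_a|^{-\ka}.
\end{equation}
Using \eqref{eq:voc}, \eqref{eq:chord}, and \eqref{eq:zeta}, we find
\begin{align*}
\partial_t\log|\phi_a|
&=u_x(x_1)+u_x(q)-\coth\tfrac L2\,\bigl(u(x_1)-u(q)\bigr)+\frac{2ZX}\zeta\\
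&\le\int_q^{x_1}\Bigl[\cosh(y-q)-\coth\tfrac L2\,\sinh(y-q)\Bigr]\dd m+2X\\
&=\int_q^{x_1}\frac{\cosh(y-q-L/2)}{\cosh(L/2)}\dd m
\le\int_q^{x_1}\dd m\le\tau'\mu .
\end{align*}
Take $\tau$ as the time variable. As $m_0$ has no atoms,
\[
\partial_\tau\mu(a)\ge-\ka\int_a^{a_1}\mu\,|\phi_a|^{-\ka}\dd m_0=-\frac\ka2\mu(a)^2 .
\]
Thus $E=\exp(\frac\ka2\int_0^\tau\mu)$ is convex in $\tau$ and equals $1$ at
$\tau=0$. Convexity and the bound $\partial_\tau\log|\phi_a|\le\mu$ give, for
$a\le r\le a_1$,
\begin{equation}\label{eq:E}
\begin{gathered}
E(t,a)\ge1+\frac\ka2\mu(0,a)\tau,\qquad
\ka\tau\mu(t,a)\ge2\Bigl(1-\frac1{E(t,a)}\Bigr),\\
|\phi_a(t,r)|\le E(t,a)^{2/\ka}|\phi_a(0,r)| .
\end{gathered}
\end{equation}

\proofstep{Step 3. A lower bound for $X$.}
Let $a'\in(a_0,a_1]$ be the smallest label with $m_0([a',a_1])=0$, and put
$d(t)=Z(t,a')-Z(t,a_0)>0$, with $d=\infty$ if $a'=a_1$. By \eqref{eq:zeta},
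$\phi(t,a')$ is constant and $d$ is nondecreasing. Fix
$\zeta_*\in(\Omega(0),\Omega(0)+d(0))$, and define $a(t)\in(a_0,a')$ by
$\zeta(t,a(t))=\zeta_*$. The last estimate in \eqref{eq:E} gives
\[
0<\frac2{\zeta_*}-\phi(0,a')\le C\,E(t,a(t))^{2/\ka}\,(a'-a(t)).
\]
If $E(t,a(t))$ were bounded along a sequence $t\to\infty$, then $a'-a(t)$, and
hence $\mu(0,a(t))$, would have positive lower bounds along it. This contradicts
the first estimate in \eqref{eq:E}. So $E(t,a(t))\to\infty$, and
$\liminf\ka\tau\mu(t,a(t))\ge2$.

For $r\in[a(t),a_1)$, write $Z=Z(t,r)$ and $Z_0=Z(t,a_0)$, so that $J<Z_0<Z<\zeta$.
The addition formula for $\sinh$ gives
\[
\frac{\sinh(q(t,r)-q(t,a_0))}{\sinh(x_1-q(t,a_0))}
=\frac{(Z-Z_0)(ZZ_0-J^2)}{Z_0(Z^2-J^2)} .
\]
Both this quotient and $\omega(t,r)$ are at least $(Z-Z_0)^2/\zeta^2$, which is at
least $(1-\Omega(0)/\zeta_*)^2$ by \eqref{eq:zeta}. Hence \eqref{eq:mu} yields
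$X(t,a_0)\ge(1-\Omega(0)/\zeta_*)^{2b}\,\tau'\mu(t,a(t))$. Letting
$\zeta_*\uparrow\Omega(0)+d(0)$, we obtain the case $t_0=0$ of
\begin{equation}\label{eq:X}
\liminf_{t\to\infty}\frac{\ka\tau X(t,a_0)}{\tau'}
\ge2\Bigl(1+\frac{\Omega(t_0)}{d(t_0)}\Bigr)^{-2b}.
\end{equation}
Restarting the solution at $t_0$ divides $\Omega$ and $d$ by $J(t_0)$ and changes
$\tau$ by an affine map. So \eqref{eq:X} holds for every $t_0\ge0$. By reflection,
$X(t,a_2)$ obeys a bound of the same form.

\proofstep{Step 4. Collapse of the Jacobian.}
These bounds with $t_0=0$ and \eqref{eq:Omega} show that $\Omega\to0$. We may then
let $t_0\to\infty$, and both lower limits are at least $2$. For large $t$,
\eqref{eq:Omega} now gives $J\le C\tau^{-3/(2\ka)}$, that is, $\tau'\ge c\tau^{3/2}$
with $c>0$. This is impossible on an unbounded time interval, and (ii) follows.

For the final assertion of the theorem, suppose that the right side of
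\eqref{eq:iff} holds, and split $[x_1,x_3]$ into finitely many intervals of one
sign, with $x_2$ among the division points. Some interval of positive mass
precedes an interval of negative mass. Between a closest such pair $m_0$
vanishes, so (ii) applies. If the right side of \eqref{eq:iff} fails, then (i)
applies by the next lemma.
\end{proof}

\begin{lemma}[The two forms of the sign condition]\label{lem:forms}
The right side of \eqref{eq:iff} fails if and only if \eqref{eq:sign} holds for
some $x_*$.
\end{lemma}

\begin{proof}
Clearly \eqref{eq:sign} excludes the right side of \eqref{eq:iff}. Conversely, let
$M$ be a primitive of $m_0$ with $M(x_2)\le\max\{M(x_1),M(x_3)\}$ whenever
$x_1<x_2<x_3$. Put $x_*=\inf\{y:M(x)<M(y)\text{ for some }x<y\}$. Then $M$ is
nonincreasing on $(-\infty,x_*)$. If $x_*<r<r'$, choose $x<y<r$ with $M(x)<M(y)$.
The triple $x,y,r$ gives $M(r)\ge M(y)>M(x)$, and then the triple $x,r,r'$ gives
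$M(r')\ge M(r)$.
\end{proof}

\section{The momentum characterization of blow-up}\label{sec:main}

From now on $0<\ka\le2$. We first determine where $\alpha$ can become positive in
a global solution. We then show that the momentum is nonpositive on any left
half-line where this never happens.

\subsection{Characteristics of global solutions}

\begin{lemma}[Escape to the right]\label{lem:escape}
If $T^*=\infty$ and $\alpha(t_0,q(t_0,a))>0$ for some $t_0$, then the set
$\{t\ge0:q(t,a)\le0\}$ has finite measure.
\end{lemma}

\begin{proof}
All functions are evaluated along the characteristic. If $\ka<2$, then
\eqref{eq:alpha}, the bound $(K_{\ka,-}A)^2\le\ka^{-1}K_{\ka,-}(A^2)$, and the
Cauchy--Schwarz inequality give
\[
\ka(2-\ka)e^{-2\ka q}\alpha^2\le A^2+(2-\ka)K_{\ka,-}(A^2).
\]
By \eqref{eq:alpha-t}, $(-1/\alpha)'\ge\frac12\ka^2(2-\ka)e^{-\ka q}$ for $t\ge t_0$.
So $e^{-\ka q}$ is integrable in time, which proves the claim.

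For $\ka=2$ we also use the quantity
$\mathcal A=K_{2,-}A=3K_{2,-}u-u$ of \cite{LYYDP}, and rederive the inequality
proved there. Let $\gamma=e^q\mathcal A=e^qA-e^{-q}\alpha$. By \eqref{eq:char} and
\eqref{eq:alpha-t}, $A'=u_x^2-\frac32u^2+\frac32K_-(u^2)$ and $\alpha'=e^{2q}A^2$.
The Cauchy--Schwarz inequality gives
$K_-(u^2)\ge3(K_{2,-}u)^2=\frac13(u+\mathcal A)^2$. Hence
\[
\gamma'=e^q\Bigl[-u\mathcal A-\frac12u^2+\frac32K_-(u^2)\Bigr]\ge\frac12e^{-q}\gamma^2 .
\]
If $\gamma$ is ever positive, then $e^{-q}$ is integrable, and we are done.
Otherwise $e^{-q}\gamma^2$ is integrable. The function
$(-1/\alpha)'=(e^{-q}+\gamma/\alpha)^2$ is also integrable on $[t_0,\infty)$. At
the times $t\ge t_0$ with $q\le0$,
\[
1\le e^{-2q}\le2\Bigl(e^{-q}+\frac\gamma\alpha\Bigr)^2
+\frac{2e^{-q}\gamma^2}{\alpha(t_0,q(t_0,a))^2},
\]
so these times form a set of finite measure.
\end{proof}

\begin{proposition}[Sign of the momentum on a half-line]\label{prop:key}
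Let $T^*=\infty$ and $x_*\in(-\infty,\infty]$. If
\begin{equation}\label{eq:hyp}
\alpha(t,q(t,a))\le0\qquad(t\ge0,\ a<x_*),
\end{equation}
then $m_0\le0$ on $(-\infty,x_*)$.
\end{proposition}

We prove this by contradiction in the next two subsections. If the conclusion
fails, then $\alpha(0,a_0)<\alpha(0,a_1)$ for some $a_0<a_1<x_*$. Replacing $a_1$ by
the first point after $a_0$ at which the value $\alpha(0,a_1)$ is attained, we may
assume that
\begin{equation}\label{eq:top}
\alpha(0,a)<\alpha(0,a_1)\qquad(a_0\le a<a_1).
\end{equation}
Both arguments use the variable $z=e^{-x}$ and the function
$h(t,z)=-\alpha(t,-\log z)$. By \eqref{eq:alpha} and \eqref{eq:hyp},
\begin{equation}\label{eq:h}
0\le h(t,z)\le C(t)z^{-\ka}\qquad\bigl(z>z_*(t):=e^{-q(t,x_*)}\bigr).
\end{equation}

\subsection{Local sign analysis for \texorpdfstring{$2\le b\le3$}{2<=b<=3}}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $1\le\ka\le2$]
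Put $x_1=q(t,a_1)$, $z_1=e^{-x_1}$, and
\[
D=\alpha(t,x_1)-\alpha(t,x)=h(t,z)-h(t,z_1).
\]
We regard $D$ and $A$ as functions of $x$ or of $z$, as convenient.

\proofstep{Step 1. The increment $D$ stays positive.}
Let $a\in[a_0,a_1]$, $q=q(t,a)$, and $z=e^{-q}$. For $C^2$ data,
\eqref{eq:increment} gives
\[
\dt D(t,q)=-\ka\int_q^{x_1}AD_y\dd y=\ka(AD)(t,q)+\ka\int_q^{x_1}DA_y\dd y .
\]
Insert $A_y=m-A=-e^{-\ka y}D_y-A$ and integrate by parts once more. The result is
\begin{equation}\label{eq:D-t}
\dt D=\ka AD+\frac\ka2z^\ka D^2+\ka\int_{z_1}^zVD\dd s,\qquad
V(s):=-\frac{A(s)}s-\frac\ka2s^{\ka-1}D(s).
\end{equation}
By Remark~\ref{rem:reg}, this holds for every strong solution. Formula
\eqref{eq:inverse} gives
\begin{equation}\label{eq:V}
V(s)=s^{\ka-1}\Bigl[\Bigl(1-\frac\ka2\Bigr)h(s)+\frac\ka2h(z_1)\Bigr]
+(\ka-1)\int_s^\infty\sigma^{\ka-2}h(\sigma)\dd\sigma ,
\end{equation}
which is nonnegative by \eqref{eq:h}.

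Let $\delta(t)$ be the maximum of the negative part of $D$ over the labels in
$[a_0,a_1]$. On a compact time interval, \eqref{eq:top}, \eqref{eq:D-t}, and an
integrating factor give $\delta(t)\le C\int_0^t\delta$. Hence $D\ge0$. Then
$\dt D\ge\ka AD$, so $D>0$ for all $t\ge0$ and $a\in[a_0,a_1)$.

\proofstep{Step 2. A lower bound for the integral term.}
Let $S=\int_{z_1}^zD\dd s$. In \eqref{eq:V} we use $h\ge D\ge0$ on $[z_1,z]$, and
$\sigma^{\ka-2}\ge z^{\ka-2}$ for $\sigma\le z$. The Cauchy--Schwarz inequality
gives $\int_{z_1}^zs^{\ka-1}D^2\dd s\ge(2-\ka)z^{\ka-2}S^2$. Therefore
\begin{equation}\label{eq:VD}
\int_{z_1}^zVD\dd s\ge\frac{(2-\ka)^2+\ka-1}2\,z^{\ka-2}S^2\ge\frac38z^{\ka-2}S^2 .
\end{equation}

\proofstep{Step 3. Superlinear growth.}
Define
\[
\nu(t,a)=D(t,q)^{1/\ka}e^{-q}q_a,\qquad
F(t,a)=\int_a^{a_1}\nu(t,r)\dd r=\int_{z_1}^zD^{1/\ka}\dd s .
\]
H\"older's inequality gives $F^\ka\le z^{\ka-1}S$. By \eqref{eq:xi}, \eqref{eq:D-t},
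and \eqref{eq:VD}, for $a<a_1$,
\[
\partial_t\log\nu\ge\frac12z^\ka D+\frac38\frac{z^{\ka-2}S^2}D
\ge\frac{\sqrt3}2z^{\ka-1}S\ge\frac{\sqrt3}2F^\ka .
\]
Multiply by $\nu=-F_a$ and integrate in time and over $[a_0,a_1]$:
\[
F(t,a_0)\ge F(0,a_0)+\frac{\sqrt3}{2b}\int_0^tF(t',a_0)^b\dd t' .
\]
Since $F(0,a_0)>0$ and $b>1$, no continuous function on $[0,\infty)$ satisfies
this inequality. This is the required contradiction.
\end{proof}

\subsection{Local sign analysis for \texorpdfstring{$1<b<2$}{1<b<2}}

For $\ka<1$ the integral term in \eqref{eq:V} has the wrong sign, and we use a
different monotone quantity. For labels $a<c$, put $x_0=q(t,a)$, $x_1=q(t,c)$,
$L=x_1-x_0$, and
\[
\psi(y)=\Bigl(2\sinh\frac y2\Bigr)^{2\ka},\qquad
f(t)=\int_{x_0}^{x_1}\psi(x-x_0)\,m,\qquad
g(t)=-\int_{x_0}^{x_1}\psi(x_1-x)\,m .
\]

\begin{lemma}[Monotonicity between two characteristics]\label{lem:two}
Let $0<\ka<1$. If $f$ and $g$ are positive at some time, then from that time on
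they remain positive and
\begin{equation}\label{eq:two}
\dt\log\frac{fg}{\psi(L)}\ge\frac{\ka^2}5\,\frac{f+g}{\psi(L)} .
\end{equation}
\end{lemma}

\begin{proof}
Use $y=x-x_0\in[0,L]$ as the space variable. Write $u=\ell+v$, where $\ell''=\ell$
and $v(0)=v(L)=0$. With $w=\cosh y-1$,
\begin{equation}\label{eq:psi}
\psi'=\ka\psi\coth\frac y2,\qquad
\psi'''=\Bigl(\ka^2-\frac{(2\ka-1)(1-\ka)}w\Bigr)\psi' .
\end{equation}

\proofstep{Step 1. The evolution of $f$.}
For $C^2$ data, \eqref{eq:transport} gives
$f'=\int_0^L[\psi'(u-u(0))-\ka\psi u_y]\,m\dd y$. By \eqref{eq:chord}, the
contribution of $\ell$ to the bracket is $\ka\ell'(0)\psi$. Thus
\begin{equation}\label{eq:f-t}
f'=\ka\ell'(0)f+Q,
\end{equation}
where $Q=\int_0^L(\psi'v-\ka\psi v')(v-v'')\dd y$. We integrate by parts. The
boundary terms at $0$ vanish because $v=O(y)$, and we get
\begin{equation}\label{eq:Q}
\begin{aligned}
2Q&=\ka\psi(L)v'(L)^2+\int_0^L\bigl[(2-\ka)\psi'v'^2+((\ka+2)\psi'-\psi''')v^2\bigr]\dd y\\
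&=\ka\psi(L)v'(L)^2+(2-\ka)\int_0^L\psi'\bigl[v'^2+(1+\ka)v^2\bigr]\dd y
+(2\ka-1)(1-\ka)P,
\end{aligned}
\end{equation}
with $P=\int_0^L\psi'v^2w^{-1}\dd y<\infty$. By Remark~\ref{rem:reg},
\eqref{eq:f-t} holds for every strong solution, with $Q$ given by \eqref{eq:Q}.

\proofstep{Step 2. Coercivity of $Q$.}
Since $(\psi/w)'=-\frac{1-\ka}\ka\psi'/w$ and $\sinh^2y\ge2w$,
\[
P=\frac2{1-\ka}\int_0^L\frac{\psi'vv'}{\sinh y}\dd y
\le\frac2{1-\ka}\Bigl(\frac P2\int_0^L\psi'v'^2\dd y\Bigr)^{1/2}.
\]
This gives the Hardy inequality $P\le2(1-\ka)^{-2}\int_0^L\psi'v'^2\dd y$. The last
term of \eqref{eq:Q} is nonnegative if $\ka\ge1/2$. If $\ka<1/2$, we absorb it
using $2-\ka-\frac{2(1-2\ka)}{1-\ka}=\frac{\ka(1+\ka)}{1-\ka}\ge\ka$. In both cases
\[
2Q\ge\ka\psi(L)v'(L)^2+\int_0^L\psi'(\ka v'^2+2v^2)\dd y .
\]
Now $f=-\psi(L)v'(L)+\int_0^L(\psi'v'+\psi v)\dd y$ and $\psi\le\psi'/\ka$. By the
Cauchy--Schwarz inequality,
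\[
f^2\le2Q\,\psi(L)\Bigl(\frac2\ka+\frac1{2\ka^2}\Bigr)\le\frac5{\ka^2}\psi(L)Q .
\]

\proofstep{Step 3. Cancellation of the linear terms.}
Steps 1 and 2 and the reflection \eqref{eq:reflection} give
\[
f'\ge\ka\ell'(0)f+\frac{\ka^2f^2}{5\psi(L)},\qquad
g'\ge\ka\ell'(L)g+\frac{\ka^2g^2}{5\psi(L)} .
\]
So positivity persists. Since $L'=\ell(L)-\ell(0)$, \eqref{eq:chord} and
\eqref{eq:psi} give $\dt\log\psi(L)=\ka(\ell'(0)+\ell'(L))$, and \eqref{eq:two}
follows.
\end{proof}

We next express $f$ and $g$ through $h$. For an interval $I=[z,z+R]$, put
$D(s)=R^\ka(h(z+Rs)-h(z))$ for $s\ge0$, and
\[
N_1(I)=2\ka\int_0^1(1-s)^{2\ka-1}D\dd s,\qquad
G(I)=2\ka\int_0^1s^{2\ka-1}D\dd s,\qquad N_2(I)=G(I)-D(1).
\]
Take $I=[z_1,z_0]$ with $z_j=e^{-x_j}$. Since
$\psi(|x-x_j|)=z_j^{-\ka}e^{\ka x}|e^{-x}-z_j|^{2\ka}$ and $\alpha_x=e^{\ka x}m$, an
integration by parts gives $f=(1-e^{-L})^\ka N_1$ and $g=(e^L-1)^\ka N_2$. Also
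$\psi(L)=(1-e^{-L})^\ka(e^L-1)^\ka$. By Lemma~\ref{lem:two}, if $N_1$ and $N_2$ are
positive on an interval carried by the flow, they stay positive and
\begin{equation}\label{eq:NN}
\dt\log(N_1N_2)\ge\frac{\ka^2}5N_2 .
\end{equation}
This is a Riccati inequality provided that $N_2$ is not much smaller than $N_1$.
The next lemma ensures this when $N_1N_2$ is close to its supremum.

\begin{lemma}[Comparison of the two moments]\label{lem:compare}
Let $0<\ka<1$ and $z_*\ge0$. Let $h$ be continuous on $(z_*,\infty)$ with
$0\le h(z)\le Cz^{-\ka}$, and suppose that $h$ vanishes to the right of each of
its zeros. Then $N_1$ and $N_2$ are bounded above over the compact intervals
$I\subset(z_*,\infty)$, and
\[
\sup_IN_1\le C_\ka\,\Sigma,\qquad \Sigma:=\sup_I\min\{N_1,N_2\},
\]
where $C_\ka$ depends only on $\ka$.
\end{lemma}

\begin{proof}
We compare both moments with the unweighted mean $n(I)=\int_0^1D\dd s$.

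\proofstep{Step 1. Estimates for an arbitrary interval.}
Both $D(s)$ and $D(s)-D(1)$ are at most $Cs^{-\ka}$, so $n$, $G$, $N_1$, and $N_2$
are bounded above. For fixed $z$ they tend to $0$ as $R\to0$. Thus $\Sigma\ge0$ and
$n^*:=\sup_In\ge0$. If $n(I)>0$ or $G(I)>0$, then $h(z)>0$, and so $n$ and $G$ tend
to $-\infty$ as $R\to\infty$. In that case the positive functional attains its
maximum over $R$, with $z$ fixed.

Let $H(s)=\int_0^sD$ and $\overline D(s)=(1-s)^{-1}\int_s^1D$. Then
\begin{equation}\label{eq:sub}
n([z,z+Rs])=s^{\ka-1}H(s),\qquad n([z+Rs,z+R])=(1-s)^{1+\ka}\,\overline D'(s).
\end{equation}
Both are at most $n^*$. Integrating the second bound from $\overline D(0)=n$ gives
\begin{equation}\label{eq:means}
\overline D(s)\le n+\frac{n^*}\ka\bigl((1-s)^{-\ka}-1\bigr),\qquad
H(s)=n-(1-s)\overline D(s)\ge(n-n^*)s,
\end{equation}
where the last step uses $(1-s)^{1-\ka}\le1-(1-\ka)s$. In particular,
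$2\ka\int_0^1(1-s)^{2\ka-1}\overline D\dd s\le n+n^*/\ka$. Integration by parts gives
\begin{equation}\label{eq:parts}
\begin{aligned}
N_1&=2\ka n+2\ka(1-2\ka)\int_0^1(1-s)^{2\ka-1}\overline D\dd s,\\
G&=2\ka n+2\ka(1-2\ka)\int_0^1s^{2\ka-2}H\dd s .
\end{aligned}
\end{equation}

\proofstep{Step 2. The case $\ka>1/2$.}
For every interval, $N_1=2\ka(2\ka-1)\int_0^1(1-s)^{2\ka-2}H\dd s\le2n^*$, so we may
assume $n^*>0$. Choose $I$ with $n\ge\ka n^*$ and with $R$ maximizing $n$ for its
left endpoint. By \eqref{eq:sub}, $H(s)\le ns^{1-\ka}$ for all $s>0$, with equality
at $s=1$. Hence $D(1)=(1-\ka)n$. Now \eqref{eq:means} and \eqref{eq:parts} give
\[
N_1\ge n-\frac{2\ka-1}\ka n^*\ge(1-\ka)^2n^*,\qquad
G\ge2(1-\ka)n,\qquad N_2\ge(1-\ka)n\ge(1-\ka)^2n^* .
\]
Thus $\sup N_1\le2(1-\ka)^{-2}\Sigma$.

\proofstep{Step 3. The case $\ka\le1/2$.}
For every interval, \eqref{eq:means} and \eqref{eq:parts} give
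\[
N_1\le n+\frac{1-2\ka}\ka n^*\le\frac{n^*}\ka,\qquad G\ge n-(1-2\ka)n^* .
\]
Hence $\sup G\ge2\ka n^*\ge2\ka^2\sup N_1$. Take any $I$ with $G>0$ and with $R$
maximizing $G$ for its left endpoint. Let
$\Gamma(s)=2\ka\int_0^s\sigma^{2\ka-1}D\dd\sigma=s^\ka G([z,z+Rs])$. Then
$\Gamma(s)-Gs^\ka\le0$ for all $s\ge0$, with equality at $s=0$ and $s=1$.
Differentiating at $s=1$ gives $D(1)=G/2$, so $N_2=G/2$. The weight
$\theta(s)=(s/(1-s))^{1-2\ka}$ is nondecreasing, so integration by parts gives
$\int_0^1\theta\dd(\Gamma-Gs^\ka)\ge0$. Therefore
\[
N_1=\int_0^1\theta\dd\Gamma\ge\ka G\int_0^1s^{-\ka}(1-s)^{2\ka-1}\dd s\ge\frac G2 .
\]
It follows that $\Sigma\ge\frac12\sup G\ge\ka^2\sup N_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $0<\ka<1$]
Suppose that $\alpha(t,q(t,a))=0$ for some $t$ and some $a<x_*$. By
\eqref{eq:hyp}, the nonnegative derivative \eqref{eq:alpha-t} must vanish at that
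time. So $A(t,\cdot)$, and hence $\alpha(t,\cdot)$, vanishes on $(-\infty,q(t,a)]$.
Together with \eqref{eq:h}, this shows that Lemma~\ref{lem:compare} applies to
$h(t,\cdot)$ for every $t\ge0$.

Let $\mathcal J(t)$ be the supremum of $\sqrt{N_1N_2}$ over the compact intervals
in $(z_*(t),\infty)$ on which both factors are positive. By \eqref{eq:top},
$N_1([e^{-a_1},e^{-a_0}])>0$ at $t=0$. Lemma~\ref{lem:compare} and \eqref{eq:NN}
show that $\mathcal J$ is positive, finite, and nondecreasing on $[0,\infty)$, and
that $N_1\le C_\ka\mathcal J(t)$ for every interval at time $t$.

Fix $t_0$, put $\mathcal J_0=\mathcal J(t_0)$, and suppose that
$\mathcal J(t_0+\delta)\le2\mathcal J_0$. Choose an interval with $N_1,N_2>0$ and
$N_1N_2\ge\mathcal J_0^2/2$ at time $t_0$, and let the flow carry it. On
$[t_0,t_0+\delta]$ we have
\[
\frac{\mathcal J_0^2}2\le N_1N_2\le4\mathcal J_0^2,\qquad
N_1\le2C_\ka\mathcal J_0,\qquad N_2\ge\frac{\mathcal J_0}{4C_\ka}.
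\]
Then \eqref{eq:NN} gives $\ka^2\mathcal J_0\delta\le20C_\ka\log8$. Consequently,
with $C'=60C_\ka/\ka^2$,
\[
\mathcal J\bigl(t_0+C'/\mathcal J(t_0)\bigr)>2\mathcal J(t_0)\qquad(t_0\ge0).
\]
By iteration, $\mathcal J$ is unbounded on $[0,2C'/\mathcal J(0)]$. This is
impossible for a finite nondecreasing function on $[0,\infty)$.
\end{proof}

\subsection{Characterization by momentum signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:forms} and Theorem~\ref{thm:all}(i), it suffices to derive
\eqref{eq:sign} from $T^*=\infty$. Let $\widetilde\alpha$ be the moment
\eqref{eq:alpha} of the reflected solution \eqref{eq:reflection}, and set
\[
E_+=\{a:\alpha(t,q(t,a))>0\text{ for some }t\},\qquad
E_-=\{c:\widetilde\alpha(t,-q(t,c))>0\text{ for some }t\}.
\]
Let $a\in E_+$ and $c\in E_-$. By Lemma~\ref{lem:escape}, applied to $u$ and to
$\widetilde u$, we have $q(t,c)<0<q(t,a)$ outside a set of times of finite measure.
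Hence $c<a$.

Put $x_*=\inf E_+$, with $\inf\emptyset=\infty$. Then $(-\infty,x_*)$ does not meet
$E_+$, and $(x_*,\infty)$ does not meet $E_-$. Proposition~\ref{prop:key} for $u$
gives $m_0\le0$ on $(-\infty,x_*)$. For $\widetilde u$ it gives $m_0\ge0$ on
$(x_*,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Remark~\ref{rem:sobolev}. For (ii), a periodic distribution
that has one sign on a half-line has that sign on $\R$.

For (iii), the function $v(t,x)=u(t,x-\lambda t/b)+\lambda/b$ solves
\eqref{eq:local} with initial momentum $m_0+\lambda/b$. The integral of this
momentum over $[x,x+1]$ tends to $\lambda/b$ as $|x|\to\infty$. So it satisfies
\eqref{eq:sign} exactly when $\lambda(m_0+\lambda/b)\ge0$ on $\R$.

For (iv), if $T^*=\infty$, then \eqref{eq:sign} and \eqref{eq:Km} give
$u_0'\ge u_0$ for $x\le x_*$ and $u_0'\ge-u_0$ for $x\ge x_*$. Thus
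$u_0'\ge-|u_0|$ everywhere.
\end{proof}

\end{document}
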